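\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{cor}[theorem]{\sc Corollary}
\newtheorem{conj}[theorem]{\sc Conjecture}

\begin{document}

\title{A short proof of the MDS conjecture for $k \leq 2p-2$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ball and De Beule proved that if $q$ is a proper power of a prime $p$ and $k \leq 2p-2$, then a set of vectors of ${\mathbb F}_q^k$, any $k$ of which form a basis, has at most $q+1$ elements. We deduce this from two elementary identities on the projective line and one short induction. The proof needs neither the lemma of tangents nor the $p$-rank of an inclusion matrix, and it also gives the MDS conjecture for prime fields.
\end{abstract}

\section{Introduction}

Throughout, $q$ is a power of a prime $p$ and $S$ is an {\em arc} of ${\mathbb F}_q^k$, that is, a set of vectors any $k$ of which form a basis. Equivalently, $S$ is the set of columns of a generator matrix of a maximum distance separable (MDS) code.

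For $k \geq q$ the sharp bound $|S| \leq k+1$ is due to Bush \cite{Bush}. The remaining dimensions are the subject of the MDS conjecture, which grew out of a question of Segre \cite{Segre1955b}.

\begin{conj} \label{mds}
If $k \leq q$ then $|S| \leq q+1$, except that for $q$ even and $k \in \{3,q-1\}$ the bound is $q+2$.
\end{conj}

Ball \cite{Ball2012} settled the case $k \leq p$, and hence the case of prime fields. Ball and De Beule \cite{BDB} reached $k \leq 2p-2$ for $q$ non-prime. The purpose of this article is to give a short, self-contained proof of their result, which is Theorem~\ref{main} below.

Much larger ranges have recently been obtained, by considerably longer arguments. For $q$ odd, a preprint of Fan \cite{Fan} covers $k \leq ((p-2)q+6p-10)/(2p-3)$. For $q$ even, a preprint of Chen and Huang \cite{CH}, which also reports independent work of Kumar, covers every $k$. Older results are surveyed in \cite{BL}. We claim no new case of the conjecture.

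The proof in \cite{BDB} has been simplified by Chowdhury \cite{Chowdhury}, in work joint with Ball (see also \cite{Ball2018}), and by Ball and Lavrauw \cite[Section 12]{BL}. All these proofs start from Segre's lemma of tangents. It is used to scale the tangent functions of $S$ compatibly, so that interpolating them gives a system of linear equations with unknowns indexed by $(k-1)$-subsets of $S$. One must then show that this system has no solution of the required kind. This takes three successive inductions in \cite{BDB}, and in \cite{Chowdhury} it relies on the Frankl--Wilson formula for the $p$-rank of an inclusion matrix.

We keep the system of equations, in the form given to it by Ball and Chowdhury, and shorten both halves of the argument. In Lemma~\ref{forms} we write down a solution explicitly as a product of determinants, so the lemma of tangents, the scaling and its signs are not needed. In Lemma~\ref{key} we take the unknowns to be linear forms and allow the size of the subsets to be independent of $k$. The system then reproduces itself when we take differences, and a single induction shows that it has only the zero solution.

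Several ingredients are borrowed. The use of Wilson's theorem in Lemma~\ref{product} goes back to Segre \cite{Segre1955a} and is the first step in the usual proof of the lemma of tangents; a polynomial form of the same identity is used in \cite{CH}. Lemma~\ref{sum} is the familiar computation of the dual of a Reed--Solomon code. For an arc and $r=k-1$, the conclusion of Lemma~\ref{key} is the rank statement in \cite[Theorem 1.8]{Chowdhury}. Differences along disjoint pairs are a standard tool for null designs \cite{GJ}, and iterating ours gives alternating sums like those in \cite[Lemma 4.1]{BDB} and \cite{Fan}.

\section{The projective line}

In this section $P$ is a set of $q+1$ non-zero vectors of ${\mathbb F}_q^2$, one from each one-dimensional subspace.

\begin{lemma} \label{product}
The non-zero product
$$
\prod_{z \in P \setminus \{x\}} \det(z,x)
$$
has the same value for every $x \in P$.
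\end{lemma}

\begin{proof}
Let $x,y \in P$ be distinct. As $z=ax+by$ runs through $P \setminus \{x,y\}$, the ratio $\det(z,x)/\det(z,y)=-b/a$ runs through the non-zero elements of ${\mathbb F}_q$, whose product is $-1$. The product for $x$ divided by the product for $y$ is therefore
$$
-\frac{\det(y,x)}{\det(x,y)}=1.
$$
\end{proof}

\begin{lemma} \label{sum}
If $f \in {\mathbb F}_q[X_1,X_2]$ is homogeneous of degree $q-1$ then
$$
\sum_{x \in P} f(x)=0.
$$
\end{lemma}

\begin{proof}
Since $f(\lambda x)=f(x)$ for all non-zero $\lambda \in {\mathbb F}_q$, the sum equals $f(0,1)+\sum_{a \in {\mathbb F}_q} f(1,a)$. The power sum $\sum_a a^i$ is $0$ for $0 \leq i<q-1$ and $-1$ for $i=q-1$, so $\sum_a f(1,a)=-f(0,1)$.
\end{proof}

\section{The main lemma}

We abbreviate $A \cup \{x\}$ to $A \cup x$.

\begin{lemma} \label{key}
Let $V$ be a vector space over a field of characteristic $p$, let $r \geq 1$, and let $E$ be a set of $2r$ vectors of $V$ such that every subset of $E$ of size $2p-2$ (if there are any) spans $V$. Suppose that for each $r$-subset $C$ of $E$ we are given a linear form $g_C$ on $V$ which vanishes on $C$, and that
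\begin{equation} \label{null}
\sum_{y \in E \setminus A} g_{A \cup y}=0
\end{equation}
for each $(r-1)$-subset $A$ of $E$. Then every $g_C$ vanishes on $E$.
\end{lemma}

\begin{proof}
We use induction on $r$, keeping $V$ fixed. If $r=1$ and $E=\{x,y\}$ then $g_{\{x\}}=-g_{\{y\}}$, so both forms vanish at $x$ and at $y$.

Let $r \geq 2$, let $x,y \in E$ be distinct and put $E'=E \setminus \{x,y\}$. For each $(r-1)$-subset $A$ of $E'$, the form
$$
g'_A=g_{A \cup x}-g_{A \cup y}
$$
vanishes on $A$. Given an $(r-2)$-subset $D$ of $E'$, subtract equation (\ref{null}) for $D \cup y$ from equation (\ref{null}) for $D \cup x$. The term $g_{D \cup \{x,y\}}$ cancels, leaving $\sum_{z \in E' \setminus D} g'_{D \cup z}=0$. By induction every $g'_A$ vanishes on $E'$. Thus, for every $(r-1)$-subset $A$ of $E$ and all $x,y \in E \setminus A$,
\begin{equation} \label{agree}
g_{A \cup x} \ \mbox{ and } \ g_{A \cup y} \ \mbox{ agree on } \ E \setminus \{x,y\}.
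\end{equation}

Now let $C$ be an $r$-subset of $E$ and let $u \in E \setminus C$. Choose $x \in C$ and put $A=C \setminus \{x\}$.

If $r<p$, evaluate (\ref{null}) at $u$. The term with $y=u$ is zero and, by (\ref{agree}), each of the other $r$ terms equals $g_C(u)$. Hence $rg_C(u)=0$, and so $g_C(u)=0$.

If $r \geq p$, then $E \setminus \{x,u\}$ has at least $2p-2$ elements and spans $V$. By (\ref{agree}) the forms $g_{A \cup x}$ and $g_{A \cup u}$ are equal, and so $g_C(u)=g_{A \cup u}(u)=0$.
\end{proof}

\section{The case $|S|=q+2$}

Suppose in this section that $k \geq 3$, that $|S|=q+2$ and that $E$ is a subset of $S$ of size $2k-2$. For a $(k-1)$-subset $C=\{c_1,\ldots,c_{k-1}\}$ of $E$, write $\det(u,C)$ for $\det(u,c_1,\ldots,c_{k-1})$ and define a linear form on ${\mathbb F}_q^k$ by
\begin{equation} \label{def}
g_C(u)=\det(u,C) \prod_{z \in E \setminus C} \det(z,C)^{-1} \prod_{z \in S \setminus C} \det(z,C)^{-1}.
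\end{equation}
There are $1+(k-1)+(q+3-k)=q+3$ determinants in this expression and $(-1)^{q+3}=1$ in ${\mathbb F}_q$, so $g_C$ does not depend on the ordering of $C$.

\begin{lemma} \label{forms}
For each $(k-2)$-subset $A$ of $E$,
$$
\sum_{x \in E \setminus A} g_{A \cup x}=0.
$$
\end{lemma}

\begin{proof}
Put $[z,x]=\det(z,x,A)$. This induces a non-zero alternating bilinear form on the two-dimensional space ${\mathbb F}_q^k/\langle A \rangle$, so it is the determinant with respect to a suitable basis of that space. As $S$ is an arc, the vectors of $S \setminus A$ are pairwise independent modulo $\langle A \rangle$. Extend $S \setminus A$ to a set $P$ of $q+1$ vectors which are pairwise independent modulo $\langle A \rangle$. Then
$$
|P \setminus E|=q+1-k \quad \mbox{and} \quad |P \setminus S|=k-3.
$$
By Lemma~\ref{product}, there is a $c \neq 0$ such that $\prod_{z \in P \setminus \{x\}} [z,x]=c$ for all $x \in P$.

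Fix $u \in {\mathbb F}_q^k$ and let
$$
f(X)=[u,X] \prod_{z \in P \setminus E} [z,X] \prod_{z \in P \setminus S} [z,X].
$$
This is a homogeneous polynomial in the two coordinates of $X$ modulo $\langle A \rangle$, of degree $1+(q+1-k)+(k-3)=q-1$, and it vanishes on $P \setminus E$.

Let $x \in E \setminus A$ and $C=A \cup x$, ordered so that $\det(z,C)=[z,x]$. The set $P \setminus \{x\}$ is the disjoint union of $E \setminus C$ and $P \setminus E$, and also of $S \setminus C$ and $P \setminus S$. Each of the two products in $f(x)$ is therefore $c$ times the corresponding product in (\ref{def}), so $f(x)=c^2g_C(u)$. Lemma~\ref{sum} now gives
$$
0=\sum_{x \in P} f(x)=c^2 \sum_{x \in E \setminus A} g_{A \cup x}(u).
$$
\end{proof}

\section{The main theorem}

\begin{theorem} \label{main}
Let $k \leq 2p-2$. If $q$ is non-prime, or more generally if $2k \leq q+4$, then $|S| \leq q+1$.
\end{theorem}

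\begin{proof}
If $q$ is non-prime then $2k \leq 4p-4 \leq p^2 \leq q$, so the second condition does include the first. For $k \leq 2$ the bound is clear, since ${\mathbb F}_q$ has $q-1$ non-zero elements and ${\mathbb F}_q^2$ has $q+1$ one-dimensional subspaces.

Suppose that $k \geq 3$ and $|S| \geq q+2$. After discarding vectors we may assume that $|S|=q+2$. Since $2k-2 \leq q+2$, we can choose a subset $E$ of $S$ of size $2k-2$. Since $k \leq 2p-2$, any $2p-2$ vectors of $E$ span ${\mathbb F}_q^k$.

Each form $g_C$ defined by (\ref{def}) vanishes on $C$, and by Lemma~\ref{forms} these forms satisfy (\ref{null}) with $r=k-1$. By Lemma~\ref{key} they vanish on $E$. But for $u \in E \setminus C$ the set $C \cup u$ is a basis, so $g_C(u) \neq 0$, a contradiction.
\end{proof}

The usual duality gives the complementary range of dimensions, together with Ball's theorem for prime fields.

\begin{cor}
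If $2 \leq k \leq q$ and $\min\{k,q+2-k\} \leq 2p-2$ then $|S| \leq q+1$. In particular, Conjecture~\ref{mds} holds when $q$ is prime.
\end{cor}

\begin{proof}
If not, we may assume that $|S|=q+2$. The linear dependencies among the vectors of $S$ form a subspace of ${\mathbb F}_q^{q+2}$ of dimension $k'=q+2-k \geq 2$. A non-zero dependency involves more than $k$ vectors, so it has fewer than $k'$ zero coordinates. Hence, in a matrix whose rows are a basis of this subspace, any $k'$ columns are independent, and the columns form an arc of size $q+2$ in ${\mathbb F}_q^{k'}$. The smaller of $k$ and $k'$ is at most $2p-2$ and at most $(q+2)/2$, contradicting Theorem~\ref{main}.

For the last statement, note that if $q=p$ then $k \leq q$ implies $k \leq 2p-2$.
\end{proof}

\end{document}
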